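\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title[A polynomial-time torus theorem]{A polynomial-time torus theorem for 3-manifolds built from injective handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coffey and Rubinstein proved a constructive torus theorem for closed orientable 3-manifolds that are glued from three handlebodies and meet their disk-condition. It is shown here that the fibers of the characteristic variety of such a manifold can be listed in polynomial time, with no bound on the genera of the handlebodies. In particular, hyperbolicity is decidable in polynomial time in this class. One ingredient is an algorithm that finds the canonical reduction system of a mapping class of a punctured surface, in time polynomial in the sizes of both the surface and the map.
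\end{abstract}

\maketitle

\section{Introduction}

The disk-condition of Coffey and Rubinstein \cite{CR} is a condition on a gluing of three handlebodies which forces the resulting closed 3-manifold $M$ to be irreducible and the handlebodies to be $\pi_1$-injective. Many non-Haken manifolds meet it. The main theorem of \cite{CR} says that every $\pi_1$-injective map of a torus into $M$ is homotopic into a Seifert fibered submanifold with essential boundary. That conclusion was already known, and the point of their proof is that it constructs the characteristic variety from the handlebodies. No running time is given. This paper proves a polynomial-time form of the theorem.

Section \ref{s:prelim} recalls the disk-condition, describes the input, and sets up a 2-complex on which $G=\pi_1(M)$ acts. Section \ref{s:surf} deals with computations in surfaces. Its main result is needed because $M$ may contain surface bundles.

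\begin{theorem}\label{t:NT}
Let $S$ be an oriented punctured surface with an ideal triangulation with $n$ triangles. Let $\varphi$ be a mapping class, given by the normal coordinates of the images of the edges, of total weight $w$. The canonical reduction system of $\varphi$, and the type of each complementary piece, can be computed in time polynomial in $n$ and $\log(w+2)$.
\end{theorem}

Section \ref{s:char} treats the characteristic variety. A \textbf{torus subgroup} of $G$ is a subgroup isomorphic to $\Z^2$. For $h\neq1$ put
\[
C(h)=\{g\in G: gh^pg^{-1}=h^q\text{ for some }p,q\neq0\}.
\]
The main theorem is:

\begin{theorem}\label{t:main}
Let $M$ meet the disk-condition. Suppose it is given by a triangulation with $N$ tetrahedra, in which the three handlebodies and a system of meridian disks for each are subcomplexes. In time polynomial in $N$ one can compute compressed words for non-trivial elements $h_1,\dots,h_r$ of $G$, with $r\geq0$, such that:
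\begin{enumerate}
\item each $C(h_j)$ contains a torus subgroup;
\item each torus subgroup has a conjugate $Z$ contained in some $C(h_j)$. Unless all three handlebodies are solid tori, $Z$ and $j$ can be chosen so that $Z$ contains a non-trivial power of $h_j$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:hyp}
For such an input one can decide in polynomial time whether $M$ admits a $\pi_1$-injective map of a torus, and so whether $M$ is hyperbolic.
\end{corollary}

Consider a component of the characteristic variety with hyperbolic base orbifold and fiber $f$. Its group is $C(f)$ (see \cite{AFW} for centralizers in 3-manifold groups). It contains infinitely many vertical tori whose groups share, up to conjugacy, only powers of $f$. So the list includes every such fiber, up to conjugacy and powers. In the same sense it includes a curve from every other component. Section \ref{s:ator} turns the algorithm into a necessary and sufficient condition for $M$ to be atoroidal. Gordon had asked for a condition ensuring this, and sufficient ones were given in \cite{CR}.

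For arbitrary triangulated 3-manifolds the characteristic variety is computable by work of Jaco and Tollefson \cite{JT}, with elementary recursive bounds \cite{Ku}. Hyperbolicity of irreducible cusped manifolds is in co-NP \cite{HH}. We know of no earlier polynomial bound for manifolds meeting the disk-condition. The results closest to Theorem \ref{t:NT} are those of Bell and Webb \cite{BW}, who compute the canonical reduction system in polynomial time on each fixed surface, and of Baroni \cite{Ba}, who decides the Nielsen--Thurston type in time polynomial in the surface as well as the map.

The two flavours of torus used below come from \cite{CR}. The dual complex is modelled on the triangles of groups of Gersten and Stallings \cite{St2}. The shrinking of $I$-bundles follows \cite{CR} and the characteristic subsurfaces of \cite{BCSZ}, and the sorted gluings of section \ref{s:disk} are a form of Haken's sum of normal surfaces.

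The output of Theorem \ref{t:main} is algebraic and may contain redundant entries. We do not produce normal coordinates for the JSJ tori. Also, the meridian disks are part of the input, as they are in the algorithms of \cite{CR}.

\section{Definitions and preliminaries}\label{s:prelim}

All manifolds are PL and oriented. To \textbf{compute} or \textbf{find} something means to do so in polynomial time.

\subsection{The disk-condition}

Let $M=H_1\cup H_2\cup H_3$ be closed, where the $H_i$ are embedded handlebodies with disjoint interiors. Assume that $H_1\cap H_2\cap H_3$ is a non-empty union of \textbf{triple curves}, essential in each $\partial H_i$. The components of the surfaces $H_i\cap H_j$ are the \textbf{faces}, and they are assumed $\pi_1$-injective in the handlebodies.

\begin{defn}
$M$ meets the \textbf{disk-condition} if there are $n_1,n_2,n_3$ with $\sum1/n_i\leq1/2$ such that every meridian disk of $H_i$ meets the triple curves at least $n_i$ times.
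\end{defn}

These intersection numbers are even. We may therefore take $n_i=2m_i$, where $(m_1,m_2,m_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and we regard this triple as given. We use three facts from \cite[Section 3]{CR}: $M$ is irreducible, each $\pi_1(H_i)$ injects into $G$, and the bound $n_i$ also holds for singular meridian disks.

Orient each triple curve and choose a base point on it. By collapsing each non-annular face to a spine we find an ideal triangulation of its interior with $O(N)$ triangles.

\subsection{The dual complex}

Let $Y$ be the complex dual to the decomposition of the universal cover of $M$. It has a vertex for each lifted handlebody, an edge for each lifted face, and a triangle for each lifted triple curve, which we call a \textbf{line}. We use the same letter for a cell and for the lift it represents. The group $G$ acts on $Y$. The stabilizer of a cell is a free group and fixes the cell pointwise. The link $L_v$ of a vertex $v$ is the graph dual to the lines in the boundary of the lifted handlebody, so its vertices are faces and its edges are lines.

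Make each triangle Euclidean, with angle $\pi/m_i$ at the vertex belonging to $H_i$. An embedded cycle of $L_v$ gives a singular meridian disk, so $L_v$ has girth at least $2m_i$. Also $Y$ is simply connected, since the universal cover of $M$ maps onto it with connected point preimages. Hence $Y$ is CAT(0) by the link condition \cite[II.5]{BH}. Two vertices of $L_v$ at distance less than $m_i$ are joined by a unique shortest path.

\begin{lemma}\label{l:flavours}
A torus subgroup $Z$ has one of two flavours.
\begin{enumerate}
\item \textup{(Annulus flavour.)} Some $a\in Z-\{1\}$ fixes pointwise an axis of a hyperbolic element $b\in Z$.
\item \textup{(Disk flavour.)} $Z$ acts as a lattice of translations on a flat plane $P\subset Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cellular isometries of $Y$ are elliptic or hyperbolic, and their translation lengths form a discrete set \cite{Br}. Since stabilizers are free, $Z$ fixes no point. Commuting elliptic elements have a common fixed point, so $Z$ contains a hyperbolic element $b$. If $a\in Z-\{1\}$ is elliptic, then $b$ preserves its convex fixed set and has an axis there. If there is no such $a$, then $Z$ acts properly and the flat torus theorem \cite[II.7.1]{BH} applies.
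\end{proof}

A flat plane is a subcomplex, tiled in the pattern of a Euclidean triangle group. Each of its edges extends to a straight path of edges, and in case (2) this path is translated by a non-trivial element of $Z$.

\subsection{Compressed words}

A \textbf{compressed word} is a straight-line program: a list of \textbf{symbols}, each standing for a letter or for the product of two earlier symbols. Substitutions of compressed words for letters can be composed, and their sizes add. We use the following known results.

\smallskip
(F1) For compressed words one can compute free and cyclic reductions, subwords, letter counts, the first place where two words differ, and the first occurrence of one word in another. One can therefore compute roots and conjugators, including simultaneous conjugators, in free groups. One can also lift a compressed path to a given finite immersed graph. See \cite{Lo,Sc}.

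(F2) From the normal coordinates of disjoint arcs and curves in a triangulated surface one can compute compressed words for the distinct components. The quadrilaterals between parallel normal arcs join up into polynomially many \textbf{streets}, and their words can be computed too. See \cite{SSS,EN}, and also \cite{AHT}.

(F3) Geometric intersection numbers of normal curves can be computed \cite[Theorem 1.1]{La}.
\smallskip

In (F2) and (F3) the time is polynomial in the number of triangles and the logarithm of the \textbf{weight}, which is the number of crossings with the edges. Fact (F2) also gives the words spelled by the orbits of a permutation of $\{1,\dots,L\}$ that translates each of polynomially many labelled intervals: attach a band to a rectangle for each interval. Simplicity of a compressed arc or curve is tested by counting letters and retracing. Simple arcs and curves are always stored by their normal coordinates. So to control the size of the data in an iteration we need only control weights.

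\section{Curves and regions in surfaces}\label{s:surf}

In this section $S$ is a cusped hyperbolic surface of finite area, with an ideal triangulation $\Delta$ having $n$ triangles. Words are paths in the dual ribbon graph.

\subsection{Regions}

The first lemma is of a familiar kind (compare \cite{La}). The use of the transposed matrix is taken from Dynnikov \cite{Dy}.

\begin{lemma}\label{l:change}
Given disjoint simple arcs and curves, no two parallel, one can find an ideal triangulation $\Delta'$ in which their weight is polynomial in $n$, and compressed substitutions that rewrite paths from either triangulation in the other.
\end{lemma}

\begin{proof}
The streets give a cell decomposition of size $O(n)$ that contains the arcs and curves in its 1-skeleton \cite{EN}. Choose $\Delta'$ dual to a spine of this decomposition, so that its edges cross polynomially many cells. They are compressed words in $\Delta$. Counting letters gives the matrix of intersection numbers between $\Delta'$ and $\Delta$. Its transpose gives the normal coordinates of the edges of $\Delta$ in $\Delta'$, and (F2) gives their words. Any path is a sequence of edges and turns about cusps. The turns are rewritten using the cyclic order of the ends of both sets of edges at each cusp, which is found by (F1).
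\end{proof}

We now work in the universal cover $\mathbb H^2$. An \textbf{arc} is a pair of distinct cusps. A \textbf{curve} is a non-trivial element of $\pi_1(S)$, where two elements with a common non-trivial power are identified. A \textbf{trace} is an arc or a curve. Lists of traces are taken modulo $\pi_1(S)$.

\begin{defn}
A \textbf{region} is a pair $R=(A,B)$, where $A\leq\pi_1(S)$ is finitely generated and $B$ is a finite union of $A$-orbits of cusps. It \textbf{carries} the curves with a power in $A$ and the arcs with both ends in $B$. Its \textbf{hull} is the convex hull of $B$ and the limit set of $A$. It is \textbf{large} if $A$ is non-abelian or $B$ is infinite. A \textbf{system} is a $\pi_1(S)$-invariant family of large regions, whose hulls have disjoint interiors, in which each $A$ is the full stabilizer of its region.
\end{defn}

For a region of a system, the interior of the hull modulo $A$ is an open subsurface $S_R$ of $S$. Its area is a positive multiple of $\pi$, and its frontier consists of simple closed geodesics and simple arcs. The ends of those arcs lie in $B$. A cusp entirely surrounded by $S_R$ need not lie in $B$, and if it does not we call it \textbf{unmarked}. A system is stored as its co-oriented frontier and its unmarked cusps, and its weight is that of the frontier. A carried trace is \textbf{interior} if it is neither in the frontier nor a loop about a cusp.

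The triangles of $\mathbb H^2$ that meet the hull span a subtree of the dual tree. Mark their corners at points of $B$. The quotient by $A$ is a finite ribbon graph, the \textbf{graph} of $R$. It has $O(n)$ vertices that are marked or not of valence two, and they are joined by streets. A walk around its boundary passes the marks in the cyclic order of $B$. Broken at the marks, the walk therefore spells the frontier arcs. Boundary cycles without marks spell the closed frontier curves and the unmarked cusps. The same holds for any $A$-cocompact subtree with at least one marked corner at each point of $B$.

The \textbf{intersection} of $(A,B)$ and $(A',B')$ is $(A\cap A',B\cap B')$.

\begin{lemma}\label{l:meet}
Let two systems have weights $w$ and $w'$. The large intersections of their regions form a system, and the other intersections carry finitely many traces, all simple. This system and these traces can be computed, and have weight $O((w+n)(w'+n))$.
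\end{lemma}

\begin{proof}
The conditions for a system are inherited. Suppose that a trace carried by an intersection crosses its translate by $g$. Then each of the two hulls overlaps its own translate, so $g\in A\cap A'$. This makes the intersection large.

An intersection that carries a trace corresponds to a component of the fiber product of the two graphs. The fundamental group of the component is $A\cap A'$. Its doubly marked corners give $B\cap B'$, because a geodesic from a common cusp to another common ideal point lies in both hulls. The size of the fiber product gives the bound on weights.

By Lemma \ref{l:change} we may assume that the graphs of the second system have polynomial size. Take each marked or non-bivalent vertex of the first graph, paired with each vertex of the second graph over the same triangle. Lift the adjacent streets by (F1), discarding those that do not lift. This yields the fiber product, less some unmarked trees, as a graph with polynomially many compressed edges. Now read off its boundary walks, cycles and pairs of marks.
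\end{proof}

\subsection{Reducing curves}

Let $\sigma$ be the canonical reduction system of $\varphi$. We use the following standard facts \cite{BLM,FM}. The first return map to each \textbf{piece} of $S-\sigma$ is periodic or pseudo-Anosov. A closed curve with finite orbit does not cross $\sigma$, and if it is non-peripheral in a piece then that piece is periodic. Each periodic piece is fixed by a power $\varphi^q$ with $q=O(n^2)$. A power that is the identity on the pieces on both sides of a curve of $\sigma$ twists non-trivially about that curve.

We also use two estimates in the curve graph of a piece. A pseudo-Anosov map has stable translation length at least $c/n^2$ for an absolute constant $c>0$, by Gadre and Tsai \cite{GT} (for the Farey graph this is classical). Intersecting curves satisfy $d(x,y)\leq2\log_2i(x,y)+2$, by Hempel's lemma \cite{He}.

\begin{proof}[Proof of Theorem \ref{t:NT}]
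Let $J$ be a sufficiently large polynomial in $n$ and $\log(w+2)$. For each edge $\alpha$ and each $j\leq J$, form a compressed reduced word for $\varphi^j(\alpha)$, and also its mirror image. Consider each pair of symbols $X,X'$ of one of these programs, and each prefix $\omega$ of $X'$ whose length is a power of two. A \textbf{pass} is an occurrence of $\omega^{\pm1}$ in $X$, located at the letter that corresponds to the first letter of $\omega$. If there are three passes, let $u$ be the loop from the first to the second, and $v$ the loop from the second to the third. The simple non-peripheral curves among $u,v,uv,uv^{-1}$ are the \textbf{candidates}. They can be computed.

\smallskip
\emph{Every pseudo-Anosov piece $V$ contains a candidate that is non-peripheral in $V$.}
Let the edges of $\Delta$ meet $V$ in $L$ arcs. The dual graph of these arcs is immersed in that of $\Delta$, and its boundary cycles have length at most $2L$. Choose one of the arcs, $\beta\subset\alpha$, and let $p$ be the period of $V$. To each arc associate a non-peripheral boundary curve of a neighbourhood of the arc and the boundary components it meets. The two estimates then show that $\varphi^{pk}(\beta)$ crosses each of the $L$ arcs essentially at least $2^{c'k/n^2-O(1)}$ times, with $c'>0$ absolute.

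In the tree covering the graph of $V$, let $\rho$ be the shortest path between the two boundary lines joined by a lift of $\varphi^{pk}(\beta)$. It spells a subword of $\varphi^{pk}(\alpha)$ of length at least $2^{c'k/n^2-O(1)}L$. It follows no boundary line for more than $2L$ edges, for otherwise the lifted arc would cross its translate along that line.

The program has size $s$ polynomial in $n$, $\log(w+2)$ and $k$. So for some polynomially bounded $k$ we have $|\rho|>64s^2L$. A subword is a product of at most $2s$ symbols, so $\rho$ contains a symbol $X$ with $|X|>32sL$. The derivation tree of $X$ has at least $|X|/16L>2s$ nodes of length at least $8L$. Three of them carry the same symbol $X'$. Choose its prefix $\omega$ with $4L<|\omega|\leq8L$.

The first three passes run parallel along $\omega$. The boundary of $V$ cannot run between them, as $|\omega|>2L$. Hence at the first letter of $\omega$ they cross the same one of the $L$ arcs. Together with a segment of that arc, the path from the first pass to the third forms an embedded graph in $V$. Its group has basis $u,v$, and both are simple loops. Two of the passes have the same direction, so one of $u,v,uv$ has an axis that follows $\rho$ for at least $|\omega|$ edges. That loop is non-peripheral in $V$.

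If $u$ or $v$ is non-peripheral we are done. Otherwise their algebraic intersection number is zero, so a neighbourhood of the graph is a pair of pants, with boundary $u$, $v$ and one of $uv^{\pm1}$. It carries a non-peripheral loop and $V$ is not a pair of pants. So the third boundary curve is essential and non-peripheral in $V$.

\smallskip
\emph{Every curve $z$ of $\sigma$ with periodic pieces on both sides is a candidate.}
Choose $q=O(n^4)$ so that $\psi=\varphi^q$ is the identity on these pieces. Take crossing lifts $\tilde z$ and $\tilde\alpha$ of $z$ and an edge. Lift $\psi$ to act trivially on the lifted piece on one side of $\tilde z$. On the other it acts as $z^r$ with $r\neq0$. Each end of $\tilde\alpha$ is a cusp of one of these lifted pieces or lies beyond one of their boundary lines. That cusp or half-plane is unlinked with its $z$-translates, so its projection to the axis of $z$ in the dual tree has length at most one period. Hence $\psi^{20}(\alpha)$ runs along $z$ for at least ten periods.

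Any subword is a suffix of one symbol followed by a prefix of another. So, in the program or its mirror image, some symbol $X$ begins with five periods of $z^{\pm1}$. Take $X'=X$ and $|z|\leq|\omega|<2|z|$. Since $z$ is not a proper power and is not conjugate to its inverse, the loop $u$ is $z^{\pm1}$.

\smallskip
For each candidate $\delta$ and each $j\leq J$, apply Lemma \ref{l:meet} to the systems $S-\delta$ and $S-\varphi^j(\delta)$, with every $B$ empty. Add the resulting frontier curves and listed curves to the candidates. If $\delta$ is non-peripheral in a pseudo-Anosov piece $V$, then $\delta$ and $\varphi^j(\delta)$ fill $V$ for some $j\leq J$. Each curve of $\partial V$ is then carried by an intersection and is not interior to it. So every curve of $\sigma$ is now a candidate.

Using (F3), keep the non-peripheral candidates whose orbits are multicurves, and choose a maximal disjoint union of these orbits. It contains $\sigma$, since none of them crosses $\sigma$. For each curve $z$ of the union, use Lemma \ref{l:change} to find a curve that crosses $z$ and misses the others. If $z\notin\sigma$ this curve lies in a periodic piece and has period $O(n^2)$. If $z\in\sigma$ it has infinite orbit. This identifies $\sigma$. The same test on one non-peripheral curve decides the type of a piece that is not a pair of pants.
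\end{proof}

\section{Characteristic variety}\label{s:char}

We first describe the annuli and the shortest meridian disks in one handlebody. We then follow them through $M$, which leaves some surface bundles and a short list of curves and arcs. The two flavours of torus are found from these.

\subsection{Handlebodies, annuli and meridian disks}

Fix a vertex $v$ of $Y$, with lifted handlebody $\tilde H$ and stabilizer $G_v$, and let $m$ be the corresponding $m_i$. We apply section \ref{s:surf} to each non-annular face, regarding its lines as cusps. An annular face has two traces, its core and its spanning arc.

\begin{defn}
A pair $(e,e')$ of faces of $\tilde H$ is \textbf{straight} if its distance in $L_v$ is at least $m$. A \textbf{half} for the pair is a path of length $m$ from $e$ to $e'$. The region of the pair is $(A,B)$, where $A=G_e\cap G_{e'}$ and $B$ is the set of first lines of the halves. A \textbf{tile} is an embedded cycle of length $2m$ in $L_v$. Its \textbf{side} in a face is the arc joining the lines by which it enters and leaves.
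\end{defn}

Thus a pair is straight when its two edges form a geodesic in $Y$. By the girth bound a half for $(e,e')$ is determined by its first line, and also by its last. Two halves make a tile in which $e$ and $e'$ are \textbf{opposite}. \textbf{Transport} from $e$ to $e'$ is the identity on $A$ and sends the first line of each half to the last. That $(A,B)$ is a region is shown in Lemma \ref{l:list}.

Adding the ends of $\tilde H$ to $\partial\tilde H$ gives a 2-sphere, in which the closure of each face is a disk. An \textbf{exit} of a straight pair is a half or an end in the limit set of $A$. Each exit gives a path in this sphere from the centre of $e$ to the centre of $e'$.

\begin{lemma}\label{l:planar}
The exits of a straight pair $(e,e')$ occur in opposite cyclic orders around $e$ and $e'$. Let $(e,e'')$ be straight with $e''\neq e'$. Then exits of the two pairs that leave $e$ at different places have no other face in common, and two exits of one pair are never linked around $e$ with two of the other.
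\end{lemma}

\begin{proof}
Halves are geodesics in $L_v$. By the girth bound, two halves leaving $e$ by different lines share no intermediate face. Neither $e'$ nor $e''$ is an intermediate face, since the pairs are straight. So the paths for one pair meet only at their endpoints, which gives the first claim. The second also follows. Linked exits would give two closed curves in the sphere crossing exactly once.
\end{proof}

\begin{lemma}\label{l:list}
Up to $G_v$ one can list the straight pairs with $A\neq1$, with generators of $A$ and representatives of the $A$-orbits of halves. One can also list closed paths of length $2m$ in $L_v$ with the following property. Up to $G_v$, every tile is one of these paths, or is obtained from one by applying an element of $G_e\cap G_{e'}$ to a half between opposite faces $e,e'$.
\end{lemma}

\begin{proof}
The meridian disks give a rose with group $G_v$, covered by a tree $T$. Map the spine of each face to the rose, with the base points going to the vertex, and fold \cite{St1}. This gives an immersed \textbf{face graph} of polynomial size, and each lifted face $e$ has a subtree $T_e$ covering it. The pairs with $A\neq1$, and their groups, are read from the fiber products of face graphs.

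A \textbf{polygon} is a cyclic sequence of at most twelve faces $e_j$, with vertices $p_j\in T_{e_j}\cap T_{e_{j+1}}$. A closed path in $L_v$ gives a polygon once a lifted base point is chosen on each of its lines. The \textbf{shape} of a polygon is the subtree spanned by the $p_j$, divided into segments at the $p_j$ and the branch points. Its \textbf{type} records the abstract shape, the triple curves belonging to the $p_j$, and the images in the face graph of $e_j$ of all the vertices of the shape on $[p_{j-1},p_j]$. There are polynomially many types. We choose a polygon for each realizable type by finding, for each segment, a path in a product of at most twelve face graphs.

A polygon is changed into the chosen one, up to $G_v$, by replacing the path of one segment at a time. Such a move applies an element $g$ to everything on one side of the segment, and $g$ fixes every $e_j$ for which $[p_{j-1},p_j]$ contains the segment. If the polygon comes from a tile, these faces cut the tile into subpaths lying alternately on the two sides. A subpath of length less than $m$ is the unique geodesic between its ends, so $g$ fixes it. Unless the subpaths are two halves, at most one has length $m$ or more, and then the move preserves the $G_v$-orbit of the tile. At most one segment divides the tile into two halves, because two different such divisions of the $p_j$ cannot both occur in a tree. Leaving that move until last proves the statement about tiles.

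For a pair with $A\neq1$, fix $q\in T_e\cap T_{e'}$. A path from $e$ to $e'$ of length at most $m$ gives a polygon with $q$ as an extra vertex. So the types decide whether the pair is straight. If it is, make every move on the side away from $q$. Each moved subpath is either shorter than $m$, and so fixed, or is the whole half, in which case $g\in A$. Hence halves of one type lie in one $A$-orbit.
\end{proof}

Call a straight pair large if its region is large. Overlapping hulls of large regions have linked pairs of ideal points. So, by Lemma \ref{l:planar}, the large pairs form a system on each side of each face. The same lemma shows that transport respects the peripheral structure of $A$ and the arrangement of $B$. It is therefore induced by a homeomorphism between the two open subsurfaces, which takes frontier arcs to frontier arcs, although it may exchange closed frontier curves with unmarked cusps. If the faces are co-oriented in the direction of travel, it preserves orientation.

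\begin{lemma}\label{l:E}
The systems of large pairs can be computed. Transport through a large pair can be computed, and multiplies weights by at most $2^{N^{O(1)}}$. One can also compute a set $\E$ of simple traces that contains all frontier traces of these systems, all triple curves, both traces of each annular face, and every trace carried by a straight pair that is not large.
\end{lemma}

\begin{proof}
Undoing the folds is a composition of polynomially many elementary homotopy equivalences. It rewrites the elements of $A$ and the halves as compressed paths in the spine of either face.

Start with the graph of $A$ immersed in a face graph, together with a path to a base point for each orbit in $B$, and undo the folds one at a time. At each stage keep an immersed graph with compressed edges, suppressing unmarked vertices of valence one and two. By bounded cancellation \cite{Co}, after an elementary substitution only boundedly many letters at each end of each reduced edge take part in any folding. Split them off and fold them. The programs themselves can be kept unreduced, so that they grow additively. At the end we have a graph immersed in the spine, and its boundary walks give the frontier.

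To transport a trace, read it in the graph of the region, using Lemma \ref{l:change} and (F1). This expresses it by an element of $A$ and, for an arc, two listed halves. Now rewrite these in the other face. The substitutions are fixed and have polynomial size, which bounds the weights. A subsystem is transported by transporting its frontier and cusps.

Consider a straight pair that is not large. Its curve, if any, is listed in Lemma \ref{l:list}. If it carries an arc, then either $A=1$ or the faces are annuli, because $B$ is finite. In both cases $A$ fixes the halves. So by Lemma \ref{l:list} the arc is a side of a listed closed path. Finally, if a trace of the pair crossed its translate by $g\in G_e$, Lemma \ref{l:planar} would give $g\in A$ and the pair would be large. We may therefore discard non-simple traces.
\end{proof}

\subsection{The $I$-bundle region}\label{s:bundle}

From now on a system means a $G$-invariant choice of a system on each oriented edge of $Y$. Let $\W_1$ be the system of large pairs at the initial vertices. To obtain $\W_{k+1}$, take the large intersections of $\W_k$ with the large pairs at the terminal vertices, and transport them. A region of $\W_k$ is determined by a geodesic path of $k+1$ edges. Dropping the first edge shows that each region of $\W_{k+1}$ lies in one of $\W_k$.

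Consider two quantities for a system modulo $G$: its area, and the number of its co-oriented frontier geodesics and unmarked cusps. Both are $O(N)$ and both are preserved by transport. On passing to a strictly smaller system, either the area drops by at least $\pi$, or the area is unchanged and the second quantity increases. Hence $\W_K=\W_{K+1}$ for some $K=O(N^2)$. Call this system $\Phi$. By Lemmas \ref{l:meet} and \ref{l:E}, each step multiplies weights by at most $2^{N^{O(1)}}$, so $\Phi$ can be computed.

The large intersections of $\Phi$ with the large pairs are transported onto $\Phi$. The two quantities show that these intersections are all of $\Phi$. Thus transport permutes the regions of $\Phi$, and each region $R=(A,B)$ travels along a bi-infinite geodesic $\ell_R$ of $Y$, which $A$ fixes pointwise.

A \textbf{row} is a geodesic path of edges with a trace on each edge, such that each consecutive pair carries one trace and transports it to the next.

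\begin{lemma}\label{l:rows}
One can compute a set $\CC\supseteq\E$ of traces with the following property. If a row has more than $K$ edges, or starts with a trace in $\E$, then its last trace is in $\CC$ or is interior to a region of $\Phi$. Moreover, a row containing a trace interior to $R\in\Phi$ runs along $\ell_R$.
\end{lemma}

\begin{proof}
Let $\E'$ consist of $\E$ and the traces of the non-large intersections met in computing $\Phi$. Let $\CC$ consist of the frontier of $\Phi$ and everything obtained from $\E'$ by at most $K$ successive transports through large pairs. In a given direction a trace has at most two transports, and at most one if it is not in $\E$. Starting each sequence at its last member in $\E'$, we see that $\CC$ has polynomial size and can be computed.

Let a row have traces $\gamma_0,\dots,\gamma_K$. We claim that for $j\geq1$, either $\gamma_j$ is carried by $\W_j$ or it comes from $\E'$ by at most $j$ transports. Indeed, a pair that is not large puts the next trace in $\E$. At a large pair, a trace carried by $\W_j$ is carried either by a large intersection, and passes to $\W_{j+1}$, or by a non-large one, and lies in $\E'$. Applied to the last $K+1$ edges this proves the first statement. The same induction handles shorter rows starting in $\E$.

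An interior trace is linked with two exits of the large pair at either end of its edge. By Lemma \ref{l:planar} no other straight pair there carries it. Its transport is again interior, which proves the last statement.
\end{proof}

Since $\Phi$ has finitely many orbits, the elements of $G$ that preserve $\ell_R$ and its direction form a group $A\rtimes\langle t\rangle$. This is the group of a bundle with fiber $S_R$. It acts on $B$, once the sets of cusps along $\ell_R$ are identified by transport. For each orbit of regions of $\Phi$, put the following elements in the \textbf{first list}:
\begin{enumerate}
\item[(a)] one for each peripheral curve of $S_R$ and each curve of the canonical reduction system of the monodromy;
\item[(b)] for each periodic piece $V$, an element of some $At^q$, $q>0$, that centralizes $\pi_1(V)$;
\item[(c)] for each free $A$-orbit in $B$, an element of some $At^q$, $q>0$, that fixes a point of the orbit.
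\end{enumerate}
If $A$ is cyclic, then (a) is its generator and (b) is empty.

This list can be computed. Lemma \ref{l:change} gives each $S_R$ coordinates of its own. The monodromy is then a composition of $O(N)$ compressed substitutions, and $t$ is the product of the corresponding paths through the handlebodies. Theorem \ref{t:NT} gives (a) and the periodic pieces. In (b) and (c) the exponent $q$ is polynomially bounded. The factor in $A$ is found by (F1) in (b), and by following the cusp in (c).

\begin{lemma}\label{l:first}
For each $h$ in the first list, $C(h)$ contains a torus subgroup. Suppose that a torus subgroup $Z$ contains an element $b$ translating $\ell_R$, and that either $Z\cap A\neq1$ or $b$ fixes two points of $B$. Then $Z$ contains a non-trivial power of a conjugate of an element of the first list.
\end{lemma}

\begin{proof}
A power of the monodromy fixes each class in (a). An element in (b) centralizes $\pi_1(V)$. An element in (c) preserves the end of $S_R$ on which its cusp lies, and so centralizes a peripheral subgroup of $A$. This proves the first claim.

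Write $b\in At^r$ with $r\neq0$. Let $1\neq a\in Z\cap A$. The curve $a$ has finite orbit, so it either occurs in (a) or is non-peripheral in a periodic piece $V$. In the second case take $h\in At^q$ from (b), conjugated so that it centralizes the copy of $\pi_1(V)$ containing $a$. Then $b^qh^{-r}\in A$ commutes with $a$, so it lies in the maximal cyclic subgroup containing $a$, which $h$ centralizes. Hence a non-trivial power of $h$ lies in $Z$.

Now let $b$ fix two points of $B$. If one has trivial stabilizer in $A$, then its stabilizer in $A\rtimes\langle t\rangle$ is cyclic, and contains both $b$ and a conjugate of an element in (c). Otherwise $b$ centralizes the non-abelian subgroup $F\leq A$ generated by the two stabilizers. No axis of $F$ crosses the reduction system, so $F$ lies in the group of one piece, and that piece is periodic. For the corresponding $h$, the element $b^qh^{-r}\in A$ centralizes $F$ and so is trivial.
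\end{proof}

\subsection{The annulus flavour}\label{s:annulus}

For an elliptic element $a\neq1$, let $Y(a)$ be the union of the fixed sets of its non-trivial powers. This is a convex subcomplex, and $a$ defines a curve on each of its edges. An edge lies in two triangles of $Y(a)$ if its face is an annulus. Otherwise it lies in one if the curve is peripheral, and in none if it is not.

Let $Y'(a)$ be obtained by deleting the open edges whose curves are not in $\CC$. Those edges lie in no triangle, so they separate $Y(a)$, and the components of $Y'(a)$ are convex. Ignoring isolated vertices, the quotients of all the $Y'(a)$ by the groups $C(a)$ make one finite complex. It has an edge for each curve in $\CC$ and a triangle for each triple curve. Two edges meet in a handlebody when the roots of their curves are conjugate there, up to inversion. If a curve is a $d$-th power of its root, its edge has $d$ lifts at a lift of that vertex. So $Y'(a)$ is locally finite, and the quotient and the numbers $d$ can be computed by (F1).

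Perform the following equivariant collapses for as long as possible. Remove an orbit of edges that lie in exactly one triangle, together with those triangles. Remove an orbit of vertices that lie in exactly one edge, together with those edges. These moves can be made in the quotient. They are genuine collapses, because $G$ preserves the three types of vertex. For each component that does not collapse to a point, put its element $a$ in the \textbf{second list}.

\begin{lemma}\label{l:second}
For each $a$ in the second list, $C(a)$ contains a torus subgroup. Each torus subgroup of annulus flavour contains a non-trivial power of a conjugate of an element of the first or second list.
\end{lemma}

\begin{proof}
A component $Y_0$ of $Y'(a)$ collapses to a point exactly when it is finite. For one direction, each of the finitely many moves displaces points by a bounded amount. For the other, a finite contractible complex with at most two triangles on each edge has a free edge if it has a triangle, since otherwise its triangles form a cycle modulo two. If it has no triangle it is a tree.

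Let $Y_0$ be infinite. Its stabilizer $C$ in $C(a)$ acts cocompactly, with cyclic cell stabilizers, and so is finitely generated. In a 3-manifold group a relation $ga^pg^{-1}=a^q$, with $a$ of infinite order, forces $p=\pm q$ \cite{Kr}. Hence some $\langle a^p\rangle$ is normal in $C$ and acts trivially on $Y_0$. The quotient is infinite and acts properly and cocompactly on a CAT(0) space. It therefore has an element of infinite order \cite{Sw}. If $g$ is a lift of it, then $\langle a^p,g^2\rangle\cong\Z^2$.

Now take $a,b\in Z$ as in Lemma \ref{l:flavours}(1). An edge of $Y(a)$ with non-peripheral curve makes a straight pair with every adjacent edge of $Y(a)$. Otherwise a power of $a$ would fix the shortest path between them in the link, and so a triangle on that edge. If some edge has a curve interior to $R\in\Phi$, it follows from Lemma \ref{l:rows} that $Y(a)=\ell_R$, and Lemma \ref{l:first} applies.

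Suppose there is no such edge. Let $e$ be an edge of the axis of $b$ with non-peripheral curve, and follow the axis backwards. Either we obtain a row with more than $K$ edges, or we reach a vertex of a triangle of $Y(a)$. In the second case an edge of that triangle starts a row with a triple curve. By Lemma \ref{l:rows} the curve on $e$ is in $\CC$. So the axis lies in $Y'(a)$, in an infinite component.
\end{proof}

\subsection{The disk flavour}\label{s:disk}

Let $\mathcal D$ be the set of orbits of tiles all of whose sides are in $\CC$. It can be computed. A tile with a large opposite pair is determined by that pair and its side. Any other tile is one of the closed paths of Lemma \ref{l:list}, as in the proof of Lemma \ref{l:E}.

In this subsection we give the compact faces metrics with geodesic boundary curves of length one, flat on annuli and hyperbolic otherwise. Each $D\in\mathcal D$ is then represented by a closed geodesic in some $\partial H_i$. Given integers $z_D\geq0$, take $z_D$ nearby parallel copies of it, and all their lifts. We call these the \textbf{lifted tiles}. The group $G$ permutes them freely.

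\begin{lemma}\label{l:disjoint}
Two lifted tiles at the same vertex that cross a common line are disjoint.
\end{lemma}

\begin{proof}
If their cycles in the link agree, they are parallel. Otherwise the cycles intersect in a single path, by the uniqueness of geodesics of length less than $m$. The faces along that path form a simply connected surface with geodesic boundary. So the two geodesics meet at most once, and transversely. Closed curves in a planar surface cannot cross exactly once.
\end{proof}

A \textbf{gluing} is a $G$-equivariant matching of the sides of lifted tiles on one side of each face with those on the other, in which matched sides represent the same arc. A \textbf{corner} is a crossing of a lifted tile with a line. At a given line, the corners from each of the three handlebodies form an ordered set isomorphic to $\Z$, or an empty set. A gluing gives three bijections between these sets. It is \textbf{flat} if at every line their composition is the identity.

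The connected components of a flat gluing are called \textbf{sheets}. The dual triangulation of a sheet is a complete flat surface. It maps to $Y$ by a local isometry, because shortest cycles embed isometrically in the links. So it maps isometrically onto a flat plane. Its stabilizer acts freely and cocompactly, and is a torus or Klein bottle group. Conversely, let $Z$ and $P$ be as in Lemma \ref{l:flavours}(2), with all the arcs of $P$ in $\CC$. Take one copy of a tile for each vertex of $P/Z$, glue along $P$, and translate by $G$. This is a flat gluing with a sheet over $P$.

We next express flatness by linear equations. Let $\langle k\rangle$ act freely on two sets, each with finitely many orbits and with chosen orbit representatives. An equivariant bijection sends each representative to $k^c$ times a representative. Its \textbf{displacement} is the sum of these exponents $c$. Displacement is additive under composition. An order-preserving equivariant permutation of $\Z$ with displacement zero is the identity.

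Represent each arc in $\CC$ by a path between base points. Write each $D\in\mathcal D$, once and for all, as a product of these paths separated by powers of triple curves. This chooses representatives for the ends of sides on each line. With these choices, passing through the corners has displacement equal to the signed sum of the exponents, which is linear in $z$. Crossing a non-annular face has displacement zero. Crossing an annular face $F$ has some displacement $s_F$ at one boundary line and $\pm s_F$ at the other, with a sign that depends only on orientations. The vector $x=(z,s)$ of a flat gluing therefore satisfies:
\begin{enumerate}
\item[(i)] $z\geq0$, and each arc occurs equally often from its two sides;
\item[(ii)] at each triple curve the total displacement is zero;
\item[(iii)] $s_F=0$ if no side lies in $F$.
\end{enumerate}
Call an integer vector with these properties \textbf{admissible}.

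Every admissible vector has a unique order-preserving gluing, its \textbf{sorted} gluing. In a non-annular face, Lemma \ref{l:disjoint} shows that different arcs leave a common line in the same order on both sides, and that parallel sides are disjoint. We match parallel sides in order. In an annular face the order-preserving matchings are shifts, and exactly one has displacement $s_F$. By (ii) the sorted gluing is flat.

Linear programming finds a rational solution of (i) and (ii) for which $z$ has maximal support. If it has no side in some annulus $F$, impose $s_F=0$ and repeat. After clearing denominators we have an admissible vector $x^*$ whose $z$-support contains that of every admissible vector.

In the sorted gluing of $x^*$, pass repeatedly from a side to the opposite side of its tile and then across the face. This traces out rows. Modulo $G$ it is a permutation of the directed, co-oriented sides, and it translates each of polynomially many intervals. The order of two tiles sharing a line is found by following them until their sides differ and comparing the two arcs by (F1). Across annuli, the power of the triple curve at which the order changes is found by bisection. Label each interval by its path through the handlebody. Then (F2) gives elements of $G$ that translate the rows, covering every orbit of rows. They form the \textbf{third list}. Each such $h$ stabilizes a sheet, so $C(h)$ contains a torus subgroup.

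The next lemma shows that this single vector detects all the tori.

\begin{lemma}\label{l:sort}
Assume that not every face is an annulus. Let $P$ be a sheet of a flat gluing. Then some bi-infinite row of $P$ through a non-annular face is also a row of a sheet of the sorted gluing with the same vector.
\end{lemma}

\begin{proof}
We use the same letter for a sheet and its flat plane. Any two triangles of $Y$ are joined by a chain of triangles, and an annular edge lies in only two triangles. So $P$ has a non-annular edge. If another sheet $Q$ shares a triangle with $P$, then $P\cap Q$ is a convex subcomplex of $P$.

\smallskip
\emph{Case 1: for some such $Q$, the boundary of $P\cap Q$ contains a bi-infinite geodesic $\ell$.}
Consecutive edges $e,e'$ of $\ell$ are joined by three halves. Two form the tile $D$ of $P$, and the third, $\eta$, lies in $Q$ only. Let $D'$ be a lifted tile with the same side as $D$ in $e$ but a different cycle. Its face opposite to $e$ is not $e'$. By Lemma \ref{l:planar} it misses $e'$ and the intermediate faces of $\eta$, so these lie on one side of it. The tile $D$ passes through $e'$ and is disjoint from $D'$, so it lies on that side too. Hence, among all sides in $e$ parallel to that of $D$, the one nearest to $\eta$ belongs to the copy of $D$ nearest to $\eta$. The same is true at $e'$. The sorted gluing matches these outermost copies all along $\ell$, and they form the required row. Its faces are non-annular, since each lies in three triangles.

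\smallskip
\emph{Case 2: there is no such $Q$.}
Then each $P\cap Q$ is the whole plane or has connected boundary. Co-orient $P$. This orients the lines it crosses, and we call that direction upwards. At a vertex on the boundary of $P\cap Q$, the tile of $Q$ lies above or below that of $P$, by Lemma \ref{l:disjoint}. The answer is the same at the two ends of a boundary edge, because it is the order of the two different arcs in that face. So it is constant, and we say accordingly that $Q$ is above or below $P$. A sheet with the same flat plane as $P$ is counted as not above.

For a triangle $\tau$ of $P$ and a vertex $v$ of $\tau$, let $U(\tau,v)$ be the set of corners at $\tau$ and $v$ whose sheets are above $P$. It differs by finitely many elements from an upper half-line of corners. To see this, join $\tau$ across annular edges of $P$ to a triangle $\tau'$ with a non-annular edge $e$. Every sheet $Q$ through $\tau$ contains $\tau'$, and the upward generator $k$ of $G_\tau$ fixes $\tau'$. Comparing arcs at $e$ shows that $k^jQ$ is above $P$ for $j\gg0$ and below it for $j\ll0$.

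Let $U^*$ be the upper half-line with $|U-U^*|=|U^*-U|$, and let $D_v$ be the lifted tile of the highest corner outside $U^*$. The corners of tiles having the same cycle as $P$ at $v$ form an interval, which contains the corner of $P$ itself. All corners above this interval are in $U$, and none below it is. So $D_v$ has the same cycle as $P$, and is determined by which tiles with that cycle belong to sheets above $P$. In particular it does not depend on $\tau$.

Let $vv'$ be an edge of $\tau$. The given gluing carries $U(\tau,v)$ to $U(\tau,v')$. The sorted gluing differs from it by a permutation of displacement zero, and such a permutation moves as many corners up past any cut as it moves down. As the sorted gluing preserves order, it carries $U^*(\tau,v)$ to $U^*(\tau,v')$. Thus it matches $D_v$ with $D_{v'}$. The tiles $D_v$ form a sorted sheet over $P$, and any row through a non-annular edge will do.
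\end{proof}

\subsection{Torus theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Output the three lists. We have seen that they can be computed and that they satisfy (1). If all three handlebodies are solid tori, then every face is an annulus. A triple curve $k$ then has $Y'(k)=Y$, no collapse is possible, and $C(k)=G$. So (2) holds in this case. Assume from now on that some face is not an annulus.

Lemma \ref{l:second} deals with the annulus flavour. Let $Z$ have disk flavour, with flat plane $P$. Every edge of $P$ lies in a bi-infinite row of $P$, which some $b\in Z$ translates. If an arc of $P$ is not in $\CC$, then by Lemma \ref{l:rows} its row runs along $\ell_R$ for some $R=(A,B)$ in $\Phi$. The element $b$ fixes the two points of $B$ given by the arc, and Lemma \ref{l:first} applies.

Otherwise $P$ lies under a sheet of a flat gluing with some vector $x$. For large $j$ the vector $jx^*-x$ is admissible. Adding its sorted gluing, we obtain a flat gluing with vector $jx^*$ that still has this sheet. The sorted gluing of $jx^*$ consists of $j$ parallel copies of that of $x^*$. By Lemma \ref{l:sort}, some row of $P$ through a non-annular face is translated both by some $b\in Z$ and by a conjugate $h$ of an element of the third list. For suitable $p,q\neq0$, the element $b^ph^{-q}$ fixes that face and two of its cusps, and so is trivial. Hence $h^q\in Z$.

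In each case $Z$ is abelian and contains a non-trivial power of the element $h$ found, so $Z\leq C(h)$.
\end{proof}

\subsection{Atoroidal manifolds}\label{s:ator}

By Theorem \ref{t:main}, $G$ has no torus subgroup exactly when all three lists are empty. This gives an exact answer to Gordon's question.

\begin{corollary}
A manifold meeting the disk-condition admits no $\pi_1$-injective map of a torus if and only if:
\begin{enumerate}
\item the system $\Phi$ of section \ref{s:bundle} is empty;
\item every component of the complex of section \ref{s:annulus} collapses to a point;
\item the only admissible vector of section \ref{s:disk} is zero.
\end{enumerate}
These conditions can be checked in polynomial time.
\end{corollary}

Finally, $M$ is closed and irreducible and has infinite fundamental group. By Perelman's geometrization theorem (see \cite{AFW}) it is hyperbolic exactly when $G$ has no torus subgroup. This proves Corollary \ref{c:hyp}.

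\end{document}
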